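\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sol}{\mathrm{Sol}_{\rm sc}(P_0)}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Purity of states induced from an arbitrary lightcone}
\author{Claude}
\date{Autonomous unpublished manuscript}

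\begin{abstract}
We study Klein--Gordon fields in the chronological future $M_0$ of a point in a globally hyperbolic spacetime. In every dimension, and allowing caustics, we prove that the traces of space-compact solutions are dense in the space of data on the lightcone. The topology controls all derivatives on the smooth part of the cone, with a weight at the tip which is optimal for cones without cut points. It follows that a continuous boundary state is pure if and only if the state it induces in $M_0$ is pure. This extends a theorem of G\'erard and Wrochna on a family of states on smooth cones in dimension at least four. We also give a necessary and sufficient boundary condition for the Hadamard property outside the future of the cut locus, and show that it is not sufficient beyond. Nevertheless, every cone carries pure states which induce pure Hadamard states on all of $M_0$.
\end{abstract}

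\maketitle

\section{Introduction}

The stress-energy tensor of a free quantum field on a curved spacetime can be renormalized in Hadamard states. By Radzikowski's theorem \cite{Ra}, these are recognized by the wave front set of their two-point functions. Their existence follows from the deformation argument of \cite{FNW}, which however gives little explicit information.

More explicit states are available when the spacetime has a null boundary. One restricts solutions to the boundary, chooses there a state of positive frequency along the null generators, and pulls it back. This was done for lightcones in \cite{Hol,DPP} and for null infinity by Moretti \cite{Mo1,Mo2}; see \cite{DMP,G,JV} for surveys and later work. The boundary algebra is in general larger than the bulk algebra, so it is not clear that pure states stay pure.

The closest result is due to G\'erard and Wrochna \cite{GW}. They work in $M_0=I^+(p)$ and assume that the cone has a smooth defining function whose gradient is complete along it \cite[Hyp.~1.1]{GW}, which excludes cut points. They construct a family of pure boundary states with pseudodifferential covariances. For $\dim M\geq4$ they prove that the induced Hadamard states are pure \cite[Thm.~8.4]{GW}, by showing that traces of solutions are dense in the one-particle space $|D_s|^{-1/2}L^2$. They leave open the cases of lower dimensions, smaller powers of $|D_s|$, and other geometries. Here we prove purity with no assumption on the dimension or on the cone, and only a continuity assumption on the state.

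\subsection*{Density of traces}
Let $(M,g)$ be globally hyperbolic of dimension $d+1\geq2$, let $P=-\Box_g+V$ with $V$ smooth and real, and let $p\in M$. The boundary $B=\p M_0$ consists of the tip $p$, a smooth null hypersurface $C$, and the null cut locus $Z$. We denote by $\Sol$ the smooth space-compact solutions in $M_0$, and we set
\[
\rho\phi=\phi|_B,\qquad \cY=\rho\,C_0^\infty(M).
\]
In normal coordinates $(y^0,y')$ at $p$, a function on $B$ is near $p$ a function of $y'\in\R^d$. For $1\leq\kappa<1+\frac d2$ the seminorms
\begin{equation}\label{e:tip}
\|\psi\|_{\kappa,k}^2=\sum_{1\leq|\alpha|\leq k}\int_{0<|y'|<\epsilon}|y'|^{2|\alpha|-2\kappa}|\p^\alpha\psi|^2\,dy'
\end{equation}
are finite on $\cY$. We write $\cY_\kappa$ for $\cY$ with the topology given by these seminorms at $p$, the $C^\infty$ topology on $C$, and the $H^1$ topology near $Z$ (Def.~\ref{d:top}).

\begin{theorem}\label{t:dense}
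Let $d\geq1$ and $1\leq\kappa<1+\frac d2$.
\begin{enumerate}
\item If $\kappa\leq\frac32$, then $\rho\Sol$ is dense in $\cY_\kappa$.
\item If $\kappa>\frac32$ and $Z=\emptyset$, then $\rho\Sol$ is not dense in $\cY_\kappa$.
\end{enumerate}
\end{theorem}

For the $H^1$ norm alone, density can also be read off from the solvability of the characteristic Cauchy problem \cite{Ho,BW}, which is the route taken in \cite{GW}. We argue instead by duality. A functional which annihilates all traces produces a distribution supported in $B$. Its leading layer obeys a transport equation, and this forces a homogeneity at $p$ which is too singular when $\kappa\leq\frac32$. Such transport equations are classical \cite{Fr}. Their role as an obstruction is that of the conservation laws in Aretakis' characteristic gluing problem \cite{Ar}.

\subsection*{Summary of results}
Continuity of states refers to $\cY_\kappa$, with $\kappa=\frac32$ if $d\geq2$ and $\kappa=1$ if $d=1$.
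\begin{enumerate}
\item[\textbf{1)}] A continuous boundary state, quasi-free or not, is determined by the state it induces in $M_0$. One is pure if and only if the other is (Thm.~\ref{t:pure}).
\item[\textbf{2)}] In the setting of \cite{GW} and for $\dim M\geq3$, the traces are dense in the whole Fr\'echet boundary space used there, and in $|D_s|^{-a}L^2$ for all $a>-\frac12$ (Cor.~\ref{c:GW}). In particular \cite[Thm.~8.4]{GW} holds in dimension three.
\item[\textbf{3)}] A continuous quasi-free boundary state induces a Hadamard state on $D=M_0\setminus J^+(Z)$ if and only if it has positive frequency along the generators, in the microlocal sense (Thm.~\ref{t:had}). For $Z=\emptyset$, sufficiency was proved under further assumptions on the covariances in \cite[Thm.~5.3]{GW}, following \cite{Mo2}.
\item[\textbf{4)}] Every cone carries a pure state which induces a pure Hadamard state on all of $M_0$ (Thm.~\ref{t:exist}). However, if $d\geq2$ and $Z\neq\emptyset$, then $D$ cannot be replaced by $M_0$ in \textbf{3)}, even for pure states (Thm.~\ref{t:cut}).
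\item[\textbf{5)}] Density, purity and existence extend to the future of any compact acausal set of measure zero (Thm.~\ref{t:general}).
\end{enumerate}
The existence proof in \textbf{4)} starts from a Hadamard state on $M$. We do not obtain an explicit boundary formula for Hadamard states beyond the cut locus.

\subsection*{Plan of the paper}
Sects.~\ref{s:geo} and \ref{s:btb} describe the cone and the bulk-to-boundary correspondence. Thm.~\ref{t:dense} is proved in Sect.~\ref{s:dense}. Sect.~\ref{s:had} treats the Hadamard condition, Sect.~\ref{s:pure} pure states, and Sect.~\ref{s:other} other boundaries. Two estimates for the wave equation are proved in Appendix~\ref{s:app}.

\section{Geometric setup}\label{s:geo}

\subsection{The lightcone and its cut locus}
A \emph{generator} is a future directed null geodesic issued from $p$. It either stays in $B$, or has a last point in $B$, its \emph{cut point}, after which it lies in $M_0$. Let $Z$ be the set of cut points and $C=B\setminus(Z\cup\{p\})$. We use the following standard facts, see \cite[Chap.~9]{BEE}. The set $Z$ is closed and does not contain $p$. The set $C$ is a smooth null hypersurface, foliated by the open segments of the generators before their cut points. Moreover $\overline{M_0}=J^+(p)$, $J^+(M_0)\subset M_0$, and $J^+(p)\cap J^-(L)$ is compact for compact $L$.

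The set $J^+(Z)$ is closed. It does not meet $C$, because a causal curve which follows a generator to its cut point and then continues ends in $M_0$. The set $D=M_0\setminus J^+(Z)$ is open and causally convex, and equals $M_0$ when $Z=\emptyset$.

By \cite{BS} we can write $M=\R\times\Sigma$ and $g=-N^2dt^2+h_t$, the level sets of $t$ being Cauchy surfaces. The sets $J^+(p)\cap\{t\leq T\}$ are compact. Being an achronal boundary, $B$ is the graph $t=F(x)$ of a locally Lipschitz function on an open subset of $\Sigma$. It is null almost everywhere, that is $N|dF|_h=1$. We set
\[
f=t-F(x),\qquad \ell=-N\nabla f,\qquad d\nu=|h|^{1/2}dx .
\]
Thus $f$ is a smooth defining function near $C$, and $\ell$ is future directed, null and tangent to $B$ almost everywhere. Regarding functions on $B$ as functions of $x$, we put $\|\psi\|_{H^1}^2=\int_B(|d_x\psi|_h^2+|\psi|^2)\,d\nu$.

We also fix normal coordinates $y=(y^0,y')$ on a small, causally convex neighborhood $U$ of $p$, so that $B\cap U=\{y^0=|y'|\}$. The number $\epsilon$ in \eqref{e:tip} is so small that $B_\epsilon=\{y^0=|y'|\leq\epsilon\}\subset U$.

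\subsection{Estimates on traces}
Let $E_\pm$ be the Green's operators of $P$, with $\supp E_\pm v\subset J^\pm(\supp v)$, and let $E=E_+-E_-$. We set
\[
\cE_T(\phi)=\tfrac12\int_{M_0\cap\{t=T\}}\big(N^{-2}|\p_t\phi|^2+|d_x\phi|_h^2+|\phi|^2\big)|h|^{1/2}dx .
\]
The next two lemmas are proved in Appendix~\ref{s:app}. The first is the energy estimate of \cite{Ho,BW}.

\begin{lemma}\label{l:energy}
\begin{enumerate}
\item If $\phi$ is smooth and $P\phi=0$, then $\cE_T(\phi)\leq c_T\|\rho\phi\|^2_{H^1(B\cap\{t\leq T\})}$.
\item If $L\subset M$ is compact, then $\|\rho E_-v\|_{H^1}\leq c_L\|v\|_{L^2}$ for $v\in C_0^\infty(M)$ supported in $L$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:scale}
Let $(v_\delta)_{0<\delta\leq1}$ be bounded in $C_0^\infty(\R^{1+d})$. There is $R>0$ such that, for small $\delta$, the function $\psi_\delta=\rho E_-\big(v_\delta(\cdot/\delta)\big)$ is supported in $B_{R\delta}$ and
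\[
|\p^\alpha\psi_\delta(y')|\leq c_\alpha\,\delta\,|y'|^{1-|\alpha|},\qquad|\alpha|\geq1 .
\]
\end{lemma}

\section{Bulk-to-boundary correspondence}\label{s:btb}

\subsection{Boundary symplectic space}
We identify $\Sol$ with the space $EC_0^\infty(M_0)$ of solutions on $M$. It carries the form $\sigma(\phi_1,\phi_2)=\int_{t=T}N^{-1}(\p_t\bar\phi_1\phi_2-\bar\phi_1\p_t\phi_2)|h|^{1/2}dx$. On $\cY$ we set
\[
\sigma_B(\psi_1,\psi_2)=\int_B\big((\ell\bar\psi_1)\psi_2-\bar\psi_1\,\ell\psi_2\big)\,d\nu .
\]

\begin{proposition}\label{p:mono}
The map $\rho:(\Sol,\sigma)\to(\cY,\sigma_B)$ is injective and preserves the forms.
\end{proposition}

\begin{proof}
If $v\in C_0^\infty(M_0)$, then $E_+v$ vanishes near $B$. Hence $\rho Ev=-\rho E_-v$ has compact support. If $\supp v\subset\{t<T\}$, then in $\{t\geq T\}$ the solution $Ev=E_+v$ is supported in $M_0$. Injectivity now follows from Lemma~\ref{l:energy}(1). For the forms, we apply the divergence theorem to the conserved current $\phi_2\nabla\bar\phi_1-\bar\phi_1\nabla\phi_2$ in the region between the Lipschitz graphs $B$ and $\{t=T\}$. The two fluxes are $\sigma_B(\rho\phi_1,\rho\phi_2)$ and $\sigma(\phi_1,\phi_2)$.
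\end{proof}

\begin{definition}\label{d:top}
A seminorm $\|\cdot\|$ on $\cY$ is \emph{admissible} if for each compact $L\subset B$ there are $c>0$, $k\geq1$ and a compact $L'\subset C$ such that
\begin{equation}\label{e:adm}
\|\psi\|\leq c\big(\|\psi\|_{H^1}+\|\psi\|_{C^k(L')}+\|\psi\|_{\kappa,k}\big)\quad\text{whenever }\supp\psi\subset L .
\end{equation}
The topology of $\cY_\kappa$ is defined by all admissible seminorms.
\end{definition}

The topology becomes finer as $\kappa$ increases, and $\sigma_B$ is separately continuous.

\subsection{Solutions associated with boundary functionals}
Distributions are paired bilinearly with test functions, using the volume density of $g$. To a continuous linear functional $w$ on $\cY_\kappa$ we associate the distributions
\[
\mu_w=w\circ\rho,\qquad u_w=w\circ\rho\circ E_-
\]
on $M$. The measure of smoothness in \eqref{e:adm} is bounded by a $C^k(M)$ norm of any extension of $\psi$, so these are indeed distributions. Clearly $\mu_w$ is annihilated by every smooth function vanishing on $B$. From $E_-P=1$ and the support properties of $E_\pm$ we get
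\begin{equation}\label{e:uw}
Pu_w=\mu_w,\qquad \supp u_w\subset J^+(\supp\mu_w)\subset J^+(p),
\end{equation}
\begin{equation}\label{e:uw0}
\langle u_w,v\rangle=-w(\rho Ev),\qquad v\in C_0^\infty(M_0).
\end{equation}

\subsection{Pullback of states}
A \emph{boundary state} is a state $\omega$ on the Weyl algebra of $\cY$, with relations $W(\psi)W(\psi')=e^{-\frac i2{\rm Re}\,\sigma_B(\psi,\psi')}W(\psi+\psi')$. It induces the state $\omega_0(W(\phi))=\omega(W(\rho\phi))$ on the Weyl algebra of $\Sol$. We call $\omega$ \emph{continuous} if $\psi\mapsto\omega(W(\psi))$ is continuous at $0$, with $\kappa$ as in the summary of results.

Quasi-free states are taken gauge invariant. They are given by hermitian forms $\lambda^\pm\geq0$ with $\lambda^+-\lambda^-=i\sigma_B$, through
\[
\omega(W(\psi))=e^{-\|\psi\|_\omega^2/4},\qquad\|\psi\|_\omega^2=(\lambda^++\lambda^-)(\psi,\psi).
\]
Such a state is continuous if and only if $\|\cdot\|_\omega$ is admissible. On the Hilbert space completion we can write $i\sigma_B=(\cdot|A\,\cdot)_\omega$ with $-1\leq A\leq1$, and $\omega$ is pure if and only if $A^2=1$, see \cite[Sect.~8.1]{GW}. The two-point functions of $\omega_0$ are
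\[
\Lambda^\pm(v_1,v_2)=\lambda^\pm(\rho Ev_1,\rho Ev_2),\qquad v_j\in C_0^\infty(M_0).
\]

\section{Density of traces}\label{s:dense}

\subsection{Transport of the leading layer}

\begin{lemma}\label{l:transport}
Let $f$ and $c$ be smooth on an open set, with $g(\nabla f,\nabla f)=cf$. Let $u$ be a distribution with $f^{n+1}u=0$ for some $n\geq0$. Then
\[
f^{n+1}Pu=(n+1)\big(2\nabla f\cdot\nabla+\Box f-nc\big)(f^nu).
\]
\end{lemma}

\begin{proof}
Since $P(f^{n+1}u)=0$, we have
\[
f^{n+1}Pu=[\Box,f^{n+1}]u=(n+1)f^n\big(2\nabla f\cdot\nabla u+(\Box f+nc)u\big).
\]
It remains to use $f^n\nabla f\cdot\nabla u=(\nabla f\cdot\nabla-nc)(f^nu)$.
\end{proof}

The lemma applies to $f=t-F$ near $C$. It also applies to $\Gamma=(y^0)^2-|y'|^2$ on all of $U$, including the tip. Indeed, let $X=y^j\p_{y^j}$ and $|g|=|\det g_{ij}(y)|$. Gauss' lemma gives $\nabla\Gamma=-2X$, hence $c=-4$ and $\Box\Gamma=-2(d+1)-X\log|g|$. So if $\Gamma^{n+1}u=0$, then
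\begin{equation}\label{e:euler}
\Gamma^{n+1}Pu=-4(n+1)|g|^{-1/4}\Big(X-n+\frac{d+1}2\Big)\big(|g|^{1/4}\Gamma^nu\big).
\end{equation}

\subsection{Proof of Thm.~\ref{t:dense}(1)}
Let $w$ be a continuous functional which vanishes on $\rho\Sol$. By the Hahn--Banach theorem it suffices to show that $w=0$. Write $u=u_w$ and $\mu=\mu_w$. By \eqref{e:uw} and \eqref{e:uw0}, $u$ is supported in $B$.

\emph{Step 1: $u$ vanishes near $p$.} For $\psi$ supported close enough to $p$, the second term in \eqref{e:adm} vanishes. The first is bounded by the third, by Poincar\'e's inequality and $\kappa\geq1$. Hence there are $w_\alpha\in L^2(\R^d)$ such that, for these $\psi$,
\[
w(\psi)=\sum_{1\leq|\alpha|\leq k}\int w_\alpha\,|y'|^{|\alpha|-\kappa}\,\p^\alpha\psi\,dy' .
\]
Let $v_\delta$ and $\psi_\delta$ be as in Lemma~\ref{l:scale}. Then $\|\psi_\delta\|_{\kappa,k}=O(\delta^{2+d/2-\kappa})$, and the $L^2$ norm of $w_\alpha$ on $\{|y'|\leq R\delta\}$ tends to $0$. Since $\kappa\leq\frac32$, we obtain
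\begin{equation}\label{e:small}
\langle u,v_\delta(\cdot/\delta)\rangle=w(\psi_\delta)=o\big(\delta^{(d+1)/2}\big).
\end{equation}

Let $O\Subset U$ be a coordinate ball centered at $p$. On $O$ the distribution $u$ has finite order and is supported in $\{\Gamma=0\}$. So $\Gamma^{n+1}u=0$ for some $n\geq0$, by \cite[Thm.~2.3.3]{H}. Also $\Gamma Pu=\Gamma\mu=0$. By \eqref{e:euler}, $\tilde u=|g|^{1/4}\Gamma^nu$ is homogeneous of degree $n-\frac{d+1}2$ on $O$. For $G\in C_0^\infty(O)$ and $\delta\leq1$ this gives
\[
\delta^{\,n+\frac{d+1}2}\int\tilde u\,G\,dy=\int\tilde u(y)\,G(y/\delta)\,dy=\delta^{2n}\langle u,v_\delta(\cdot/\delta)\rangle,
\]
where $v_\delta(y)=|g(\delta y)|^{-1/4}\Gamma(y)^nG(y)$. By \eqref{e:small} the right-hand side is $o(\delta^{2n+(d+1)/2})$. Hence $\tilde u=0$, that is $\Gamma^nu=0$. By descending induction on $n$, $u=0$ on $O$.

\emph{Step 2: $u$ vanishes near $C$.} Let $z\in C$. Join $z$ to a point of $O\cap C$ by a segment of its generator. Take a relatively compact flow box of $\nabla f$ around this segment, whose initial end lies in $O$. On this box $f^{n+1}u=0$ for some $n\geq0$, and $fPu=0$. By Lemma~\ref{l:transport}, $f^nu$ solves a homogeneous linear first order equation along $\nabla f$. It vanishes near the initial end, hence on the whole box. By descending induction, $u=0$ near $z$.

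\emph{Step 3: conclusion.} We now know that $\supp\mu$ is disjoint from $C\cup\{p\}$. Let $L_0\subset M$ be compact, and apply \eqref{e:adm} to $|w|$ with $L=J^-(L_0)\cap B$. Choose $\chi\in C^\infty(M)$ equal to $1$ near $\supp\mu$ and to $0$ near $L'\cup B_\epsilon$. For $v$ supported in $L_0$, Lemma~\ref{l:energy}(2) gives
\[
|\langle u,v\rangle|=|w(\rho(\chi E_-v))|\leq c\|\rho(\chi E_-v)\|_{H^1}\leq c'\|v\|_{L^2}.
\]
So $u\in L^2_{\rm loc}(M)$. Its support has measure zero, hence $u=0$. Therefore $\mu=Pu=0$ and $w=0$.\qed

\subsection{Proof of Thm.~\ref{t:dense}(2)}
The assumptions imply $d\geq2$. Near $p$ consider the measure
\[
u_0=|g|^{-1/4}\,|y'|^{-(d-1)/2}\,\delta(y^0-|y'|).
\]
We have $\Gamma u_0=0$, and $|g|^{1/4}u_0$ is homogeneous of degree $-\frac{d+1}2$. So $\Gamma Pu_0=0$ by \eqref{e:euler}. Near $C$ write $u_0=a\,\delta(f)$. By Lemma~\ref{l:transport}, the condition $fPu_0=0$ is a linear ordinary differential equation for $a$ along the generators. We use it to extend $a$ smoothly to $C$. Since $B=C\cup\{p\}$, we obtain a Radon measure $u_0\neq0$ on $M$, supported in $B$.

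We claim that $w(\rho\phi)=\langle u_0,P\phi\rangle$ defines a continuous functional on $\cY_\kappa$. Away from $p$ this is clear, because $fPu_0=0$ means that $Pu_0$ is a distribution on $C$.

Let then $\phi$ be supported near $p$, and put $\psi=\rho\phi$ and $\tilde\psi(y)=\psi(y')$. The difference $\phi-\tilde\psi$ vanishes on $B$. Its first derivatives are $O(1)$ and its second derivatives are $O(|y'|^{-1})$. Let $\chi_\delta=\chi(|y'|/\delta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty[$. Then $\langle u_0,P(\chi_\delta(\phi-\tilde\psi))\rangle=0$ because $fPu_0=0$, while
\[
\big|\langle u_0,P((1-\chi_\delta)(\phi-\tilde\psi))\rangle\big|\leq c\int_{|y'|\leq2\delta}|y'|^{-1-\frac{d-1}2}dy'=O(\delta^{\frac{d-1}2}).
\]
Letting $\delta\to0$, we find $\langle u_0,P\phi\rangle=\langle u_0,P\tilde\psi\rangle$. This depends only on $\psi$, and
\[
|w(\psi)|\leq c\sum_{|\alpha|\leq2}\int|\p^\alpha\psi|\,|y'|^{-\frac{d-1}2}dy'\leq c'\|\psi\|_{H^1}+c'\Big(\int_0^\epsilon r^{2\kappa-4}dr\Big)^{1/2}\|\psi\|_{\kappa,2}.
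\]
The last integral is finite for $\kappa>\frac32$, which proves the claim.

By its definition $w$ vanishes on $\rho\Sol$. It is not zero, since $w(\rho E_-v)=\langle u_0,v\rangle$.\qed

\section{Hadamard condition on the cone}\label{s:had}

\subsection{Preparations}
Let $\cN^\pm$ be the sets of null covectors which are positive, resp.\ negative, on future timelike vectors, and let $\cN=\cN^+\cup\cN^-$. A quasi-free state is \emph{Hadamard} if $\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$.

We use Hilbert space valued distributions, following Strohmaier, Verch and Wollenberg \cite{SVW}. Write a continuous form $\lambda\geq0$ on test functions as $\lambda(v,v)=\|Kv\|^2$, with $K$ taking values in a Hilbert space. The set $\WF(K)$ is defined by the decay in norm of localized Fourier transforms, and we put $\sing\lambda=-\WF(K)$. By \cite[Prop.~2.2]{SVW}, $X\in\sing\lambda$ if and only if $(X,X)\in\WF(\lambda)'$. Moreover, if a nonzero covector $X$ is not in $\sing\lambda$, then no pair $(X,X')$ or $(X',X)$ lies in $\WF(\lambda)'$. We need three consequences.
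\begin{enumerate}
\item[(a)] If $0\leq\lambda_0\leq\lambda$, then $\sing\lambda_0\subset\sing\lambda$.
\item[(b)] $\WF(K)$ is the closure of the union, over all vectors $e$, of the sets $\WF((e|K\,\cdot))$. This follows from the uniform boundedness principle.
\item[(c)] A quasi-free state is Hadamard if and only if $\sing\Lambda^\pm\subset\cN^\pm$. Indeed, under this condition a pair $(X,0)$ or $(0,X)$ in $\WF(\Lambda^\pm)'$ is not in $\WF(\Lambda^\mp)'$. It would therefore lie in $\WF(E)'$, which contains no such pairs.
\end{enumerate}

We also recall the WKB construction. If $S$ is real, $dS\neq0$ and $g(\nabla S,\nabla S)=0$, then
\[
P(ae^{-i\tau S})=e^{-i\tau S}(Pa+i\tau\cT a),\qquad\cT=2\nabla S\cdot\nabla+\Box S .
\]
Solving locally
\begin{equation}\label{e:wkb}
\cT a_0=0,\qquad\cT a_{j+1}=iPa_j,
\end{equation}
and taking $a\sim\sum\tau^{-j}a_j$, we get $P(ae^{-i\tau S})=O(\tau^{-\infty})$ in $C^\infty$. The amplitude can be supported in the tube of integral curves of $\nabla S$ (rays) through $\supp a_0$.

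\subsection{Propagation from the boundary}
Let $\cU$ be the set of $X\in\cN$ over $M_0$ whose null geodesic crosses $C$ transversally. Such a geodesic lies outside $J^+(p)$ before the crossing point $z$, and in $M_0$ after it. If $\zeta$ is the covector of the bicharacteristic at $z$, we set $\pi(X)=(z,\zeta|_{T_zC})$.

A covector $\eta\in T^*C$ with $\eta\cdot\ell\neq0$ has a unique null extension, which lies in $\cN^\pm$ if $\pm\eta\cdot\ell>0$. Hence $\cU$ is open in $\cN$, and $\pi$ is a continuous open map from $\cU$ onto $\{\eta\cdot\ell\neq0\}$. Its fibers are the parts of bicharacteristics over $M_0$.

\begin{proposition}\label{p:wf}
If $w$ is a continuous functional on $\cY_\kappa$, then
\[
\WF(u_w)\cap\cU=\pi^{-1}\big(\WF(w|_C)\big).
\]
\end{proposition}

\begin{proof}
Let $X\in\cU$ and $\pi(X)=(z,\eta_0)$, and let $\mathfrak b$ be the bicharacteristic through $X$. Near $z$ we have $\mu_w=w|_C\otimes\delta(f)$, up to a smooth positive factor. If $(z,\eta_0)\notin\WF(w|_C)$, then $\mathfrak b$ does not meet $\WF(\mu_w)$. As $u_w$ vanishes near the past part of $\mathfrak b$, propagation of singularities \cite[Thm.~26.1.1]{H} gives $X\notin\WF(u_w)$.

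Conversely, let $X\notin\WF(u_w)$. Since $Pu_w=0$ in $M_0$, no point of $\mathfrak b$ over $M_0$ is in $\WF(u_w)$. Let $x'$ be coordinates on $C$ near $z$. For $\eta$ near $\eta_0$, solve the eikonal equation near $z$ with $S|_C=x'\cdot\eta$. This is possible, smoothly in $\eta$, because $\mathfrak b$ is transverse to $C$. Solve \eqref{e:wkb} with $a|_C=\chi_0$, where $\chi_0$ is supported near $z$ and $\chi_0(z)\neq0$. Let $\chi\in C_0^\infty(\R)$ have small support and equal $1$ near $0$, and set $\phi_\tau=\chi(f)ae^{-i\tau S}$. Then
\[
w(\chi_0e^{-i\tau x'\cdot\eta})=\langle u_w,P\phi_\tau\rangle=\langle u_w,[P,\chi(f)]ae^{-i\tau S}\rangle+O(\tau^{-\infty}).
\]
The commutator is supported away from $f=0$. In $f<0$ we have $u_w=0$. In $f>0$, the graph of $dS$ over its support is close to a compact part of $\mathfrak b$, provided $\supp\chi_0$ and $|\eta-\eta_0|$ are small. It then avoids $\WF(u_w)$. So the expression is $O(\tau^{-\infty})$ uniformly in $\eta$, and $(z,\eta_0)\notin\WF(w|_C)$.
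\end{proof}

\begin{theorem}\label{t:had}
Let $\omega$ be a continuous quasi-free boundary state. Then $\omega_0$ is Hadamard on $D$ if and only if
\begin{equation}\label{e:bsc}
\sing(\lambda^\pm|_C)\cap\{\mp\eta\cdot\ell>0\}=\emptyset .
\end{equation}
\end{theorem}

\begin{proof}
Write $\lambda^\pm(\psi,\psi)=\|K^\pm\psi\|^2$, and apply Prop.~\ref{p:wf} to the functionals $(e|K^\pm\cdot)$. Preimages under a continuous open map commute with closures. So \eqref{e:uw0} and (b) give $\sing\Lambda^\pm\subset\cN$ and
\[
\sing\Lambda^\pm\cap\cU=\pi^{-1}\big(\sing(\lambda^\pm|_C)\big).
\]
By (c), it remains to check that $\cN\cap T^*D$ is contained in $\cU$ and meets every fiber of $\pi$.

A past directed null geodesic from $x\in D$ leaves the compact set $J^+(p)\cap J^-(x)$. Let $z$ be the first point at which it meets $B$. Then $z\notin Z$, by the definition of $D$. If $z=p$, or if the geodesic were tangent to $C$ at $z$, it would be a generator which enters $M_0$ immediately after $z$. This happens only at cut points. Hence the geodesic crosses $C$ transversally. Finally, each $z\in C$ has a neighborhood disjoint from $J^+(Z)$, so a geodesic crossing $C$ at $z$ enters $D$.
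\end{proof}

\section{Pure Hadamard states}\label{s:pure}

\subsection{Purity in the bulk and on the boundary}

\begin{theorem}\label{t:pure}
Let $\omega$ be a continuous boundary state, with GNS representation $\varpi$. Then
\[
\{\varpi(W(\rho\phi)):\phi\in\Sol\}''=\{\varpi(W(\psi)):\psi\in\cY\}''.
\]
The state $\omega$ is the only continuous boundary state which induces $\omega_0$, and $\omega_0$ is pure if and only if $\omega$ is pure.
\end{theorem}

\begin{proof}
Let $\Omega$ be the GNS vector, and let $\psi_j\to\psi$ be a convergent net in $\cY_\kappa$. For $\psi'\in\cY$ the Weyl relations give
\[
\|\varpi(W(\psi_j)-W(\psi))\varpi(W(\psi'))\Omega\|^2=2-2\,{\rm Re}\big(e^{i\theta_j}\omega(W(\psi_j-\psi))\big).
\]
Here $\theta_j$ is a fixed linear combination of the real parts of $\sigma_B(\psi,\psi_j-\psi)$ and $\sigma_B(\psi',\psi_j-\psi)$, so $\theta_j\to0$. Thus $\psi\mapsto\varpi(W(\psi))$ is strongly continuous. Thm.~\ref{t:dense}(1) now gives the equality of the von Neumann algebras and the uniqueness of $\omega$.

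In particular $\Omega$ is cyclic for the bulk algebra, so $\varpi$ restricts to the GNS representation of $\omega_0$. The two representations have the same commutant, and purity means that this commutant is trivial.
\end{proof}

\begin{remark}
The theorem fails for $\kappa>\frac32$ when $Z=\emptyset$. If $w$ is the functional from the proof of Thm.~\ref{t:dense}(2), adding $|w|^2$ to both covariances changes $\omega$ and does not change $\omega_0$.
\end{remark}

\subsection{Smooth cones}
Assume \cite[Hyp.~1.1]{GW}, so that $Z=\emptyset$. In \cite{GW} the cone is identified with $\tilde C=\R_s\times\mathbb S^{d-1}$, the trace map is $\beta^{-1}\rho$ for a certain function $\beta>0$, and the boundary space is $\cH(\tilde C)=\bigcap_kH^k(\tilde C)$.

\begin{corollary}\label{c:GW}
Let $d\geq2$. Then $\beta^{-1}\rho\Sol$ is dense in $\cH(\tilde C)$, and in $|D_s|^{-a}L^2(\tilde C)$ for every $a>-\frac12$. A quasi-free state on $\cH(\tilde C)$ with continuous covariances is pure if and only if the induced state in $M_0$ is pure.
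\end{corollary}

\begin{proof}
By \cite[Sect.~2]{GW}, near $p$ the coordinates on $\mathbb S^{d-1}$ and the functions $s-\frac12\log|y'|$ and $\log(|y'|^{(d-1)/2}\beta)$ are smooth in polar coordinates, up to $|y'|=0$. For $\psi$ supported near $p$, $k\geq1$ and $0\leq b<\frac12$ it follows that
\[
\big\||y'|^{-b}\beta^{-1}\psi\big\|^2_{H^k(\tilde C)}\leq c\sum_{|\alpha|\leq k}\int|y'|^{2|\alpha|-1-2b}|\p^\alpha\psi|^2dy'\leq c'\|\psi\|^2_{1,k}.
\]
For $\alpha=0$ we used Hardy's inequality $\int|y'|^{-1-2b}|\psi|^2\leq c\int|y'|^{1-2b}|\nabla\psi|^2$, valid since $d>1+2b$.

Taking $b=0$, the norms $\|\beta^{-1}\psi\|_{H^k}$ are admissible. Taking $b=\frac14$, so is the norm of $\beta^{-1}\psi$ in $L^2(\mathbb S^{d-1};L^1(\R_s))$, which controls its Fourier transform in $s$ at low frequencies. Hence $\||D_s|^a\beta^{-1}\psi\|_{L^2}$ is admissible for $a>-\frac12$. Since $\beta^{-1}\cY$ contains $C_0^\infty(\tilde C)$, which is dense in all these spaces, the density statements follow from Thm.~\ref{t:dense}(1). The proof of Thm.~\ref{t:pure} then applies with $\cH(\tilde C)$ in place of $\cY_\kappa$.
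\end{proof}

For $d=1$ the traces need not decay at $s=-\infty$, and $\cY$ has to replace $\cH(\tilde C)$.

\begin{remark}
Moretti's state \cite{Mo1,Mo2}, whose purity is discussed in \cite{GW}, is also covered. It is defined by a Bondi parameter $s_*$, which diverges like $|y'|^{-1}$ rather than logarithmically, so we check this directly.

Here $d=3$, $Z=\emptyset$, and $C$ is past null infinity. There is a conformal factor $\Omega_*$ on $C$ such that $\Omega_*^2g$ induces the round metric on the sections and has $s_*$ as a complete affine parameter. The covariances are $2(\psi_*|(\pm D_{s_*})_+\psi_*)$, where $\psi_*=\Omega_*^{-1}\psi$. With $r=|y'|$, the area element of the sections is $r^2$ times a smooth positive function of the polar coordinates. Hence $\Omega_*\asymp r^{-1}$, $\p_r\log\Omega_*=O(r^{-1})$ and $\p_rs_*\asymp r^{-2}$. For $\psi$ supported near $p$, Hardy's inequality gives
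\[
\|\psi_*\|^2_{L^2}+\|D_{s_*}\psi_*\|^2_{L^2}\leq c\int\big(r^{-2}|\psi|^2+|\nabla\psi|^2\big)dy'\leq c'\|\psi\|_{H^1}^2 .
\]
So the boundary state is continuous. The completion of $\cY$ is $|D_{s_*}|^{-1/2}L^2$ and $A=\sgn D_{s_*}$, so the state is pure. By Thm.~\ref{t:pure}, so is the state it induces.
\end{remark}

\subsection{Existence on arbitrary cones}
We use the purification of a quasi-free state, see \cite{Ch,Ve}. The point is that it decreases both covariances.

\begin{theorem}\label{t:exist}
The restriction to $M_0$ of any quasi-free Hadamard state on $M$ is induced by a continuous quasi-free boundary state. There exists a pure continuous quasi-free boundary state which induces a pure Hadamard state on $M_0$.
\end{theorem}

\begin{proof}
The covariances of a Hadamard state on $M$ are bounded for the $H^1\oplus L^2$ norm on Cauchy data supported in a fixed compact set. Indeed, this holds for a massive ultrastatic vacuum, is preserved by the deformation argument of \cite{FNW} (which also provides a Hadamard state on $M$), and two Hadamard two-point functions differ by a smooth kernel.

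Fix $T>t(p)$ and let $\phi\in EC_0^\infty(M_0\cap\{t<T\})$. Its Cauchy data at time $T$ are supported in $M_0$. By Lemma~\ref{l:energy}(1), the covariances evaluated on $\phi$ are at most $c_T\|\rho\phi\|_{H^1}^2$. By Thm.~\ref{t:dense}(1), applied in the globally hyperbolic spacetime $\{t<T\}$, these traces are $H^1$-dense among the elements of $\cY$ supported in $\{t<T\}$. The covariances therefore extend uniquely to $H^1$-continuous forms on that space. By uniqueness the extensions for different $T$ agree. They define forms $\lambda^\pm\geq0$ on $\cY$ with $\lambda^+-\lambda^-=i\sigma_B$ and admissible $\|\cdot\|_\omega$. This proves the first claim.

In terms of the operator $A$ we have $\lambda^\pm=\frac12(\cdot|(1\pm A)\,\cdot)_\omega$. Set
\[
\lambda_0^\pm=\tfrac12(\cdot|(|A|\pm A)\,\cdot)_\omega .
\]
Then $0\leq\lambda_0^\pm\leq\lambda^\pm$ and $\lambda_0^+-\lambda_0^-=i\sigma_B$, so $\lambda_0^\pm$ define a continuous state. On the completion for $(\cdot||A|\,\cdot)_\omega$, the form $i\sigma_B$ is represented by the involution $\sgn A$. Hence this state is pure. The induced state is pure by Thm.~\ref{t:pure}, and Hadamard on $M_0$ by (a) and (c) of Sect.~\ref{s:had}.
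\end{proof}

\subsection{Failure of the boundary condition beyond a cut point}

\begin{theorem}\label{t:cut}
Let $d\geq2$ and let $\gamma$ be a generator which has a cut point. There is a pure continuous quasi-free boundary state satisfying \eqref{e:bsc}, whose induced state is not Hadamard near any point of $\gamma\cap M_0$.
\end{theorem}

\begin{proof}
Fix $z\in\gamma\cap C$. Let $S$ solve the eikonal equation near $z$, with $S=f$ on $\{t=t(z)\}$ and $dS(z)=df(z)$. Then $S$ is a defining function of $C$ near $z$. Choose coordinates $(t,S,\theta)$, with $\theta\in\R^{d-1}$ constant along the rays and $\gamma=\{S=\theta=0\}$. Let $\xi=|\theta|^2\vartheta$, where $0\leq\vartheta\in C_0^\infty(C)$ is supported close to $z$ and $\vartheta(z)>0$. Since $\ell\,d\nu=-\nabla S\,\delta(S)\,d{\rm vol}_g$, integration by parts gives
\[
w(\psi):=\sigma_B(\xi,\psi)=\int\xi\,(\cT\psi)\,\delta(S)\,d{\rm vol}_g .
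\]

We first show that $u_w$ is singular along $\gamma\cap M_0$. Let $a_*>0$ solve $\cT a_*=0$, and take $a_0=b(\theta)b_1(S)a_*$ in \eqref{e:wkb}. Here $b,b_1\geq0$ are supported near $0$, $b\neq0$, and $b_1=1$ near $0$. Let $\phi_\tau=\chi(t)ae^{-i\tau S}$, where $\chi$ is a cutoff equal to $1$ on a time interval containing $\supp\vartheta$ in its interior. Then
\[
\langle u_w,P\phi_\tau\rangle=w(\rho\phi_\tau)=\frac i\tau\int\xi\,P(ba_*)\,\delta(S)\,d{\rm vol}_g+O(\tau^{-2}).
\]
Integrating by parts in $\theta$, the integral becomes $\int b(\theta)j(\theta)d\theta$, with $j$ smooth and independent of $b$. As $\xi$ vanishes to second order on $\gamma$,
\[
j(0)=-2\int_\gamma\vartheta\,a_*\,m\sum_ig(\nabla\theta^i,\nabla\theta^i)\,dt,
\]
where $m>0$ is the volume density in these coordinates. Each $\nabla\theta^i$ is orthogonal to the null vector $\nabla S$ and not parallel to it, hence spacelike. So $j(0)<0$, and $\langle u_w,P\phi_\tau\rangle$ is not $O(\tau^{-\infty})$ once $\supp b$ is small.

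On the other hand $P\phi_\tau=[P,\chi]ae^{-i\tau S}+O(\tau^{-\infty})$, and $u_w=0$ at times earlier than $\supp\xi$. Hence $\WF(u_w)$ meets the graph of $dS$ over the later part of the support of the commutator. Shrinking $\supp b$ and $\supp b_1$, we find a point $x\in\gamma$, later than $\supp\xi$, with $(x,dS(x))\in\WF(u_w)$. This singularity propagates along $\gamma$ past the cut point. Since $u_w$ is real, $\WF(u_w)$ meets both $\cN^+$ and $\cN^-$ over every point of $\gamma\cap M_0$.

Now let $\lambda^\pm=\|K^\pm\cdot\|^2$ be the covariances of the pure state of Thm.~\ref{t:exist}. They satisfy \eqref{e:bsc} by Thm.~\ref{t:had}. Since $\xi$ is real, $\sigma_B(\xi,\xi)=0$, and so $\psi\mapsto\psi+w(\psi)\xi$ is a continuous symplectic automorphism of $\cY$. The transformed state is pure and continuous, and it is given by
\[
\tilde K^\pm\psi=K^\pm\psi+w(\psi)K^\pm\xi .
\]
It satisfies \eqref{e:bsc}, because $w|_C$ is smooth. We have $\|K^+\xi\|=\|K^-\xi\|$, and this number is not zero since $w\neq0$. Finally,
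\[
\tilde K^+\rho Ev=K^+\rho Ev-\langle u_w,v\rangle K^+\xi,\qquad v\in C_0^\infty(M_0).
\]
The first term contributes only points of $\cN^+$ to $\sing\tilde\Lambda^+$. Hence $\sing\tilde\Lambda^+$ meets $\cN^-$ over every point of $\gamma\cap M_0$.
\end{proof}

An open past subset of $M_0$ which is not contained in $D$ contains a point of $I^+(q)$ for some $q\in Z$. It therefore meets the continuation of a generator past $q$. So for $d\geq2$, $D$ is the largest open past subset of $M_0$ on which \eqref{e:bsc} guarantees the Hadamard property.

\section{Other characteristic boundaries}\label{s:other}

Let $Q\subset M$ be a nonempty compact acausal set whose projection to $\Sigma$ has measure zero, for instance an acausal spacelike submanifold of codimension at least two. Put $M_0=I^+(Q)$ and $B=\p M_0$. Let $C\subset B\setminus Q$ be any relatively open set along which $B$ is smooth, such that $J^-(C)\cap B\subset C\cup Q$. Define $\cY$ and $\sigma_B$ as before, and define admissible seminorms by \eqref{e:adm} without its last term.

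\begin{theorem}\label{t:general}
In this setting $\rho\Sol$ is dense in $\cY$, and Thms.~\ref{t:pure} and \ref{t:exist} hold.
\end{theorem}

\begin{proof}
Each point of $B\setminus Q$ is the endpoint of a null geodesic in $B$ issued from $Q$. So $B$ is again a Lipschitz graph which is null almost everywhere, and $J^+(Q)\cap\{t\leq T\}$ is compact. Lemma~\ref{l:energy}, Prop.~\ref{p:mono}, \eqref{e:uw} and \eqref{e:uw0} use nothing else.

In the density proof, Step 1 is replaced by the following argument. Let $L_0$ be a compact neighborhood of $Q$, and apply \eqref{e:adm} to $|w|$ with $L=J^-(L_0)\cap B$. Since $Q$ is acausal and $L'\subset J^+(Q)\setminus Q$, the closed set $J^+(L')$ does not meet $Q$. If $v$ is supported in $L_0\setminus J^+(L')$, then $E_-v$ vanishes near $L'$. Lemma~\ref{l:energy}(2) then gives $|\langle u,v\rangle|\leq c\|v\|_{L^2}$. So near $Q$ the distribution $u$ is in $L^2$ and supported in $B$, hence zero.

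Step 2 is unchanged, because the null geodesic from $Q$ to a point of $C$ lies in $C$ except for its initial point. Step 3 is unchanged, with $B_\epsilon$ omitted. The proofs of Thms.~\ref{t:pure} and \ref{t:exist}, with $T>\max_Qt$, depend on the geometry only through the results just listed.
\end{proof}

\appendix
\section{}\label{s:app}

\subsection{Proof of Lemma \ref{l:energy}}
Let $n=N^{-1}\p_t$ and
\[
\Theta_{ab}={\rm Re}(\nabla_a\bar\phi\nabla_b\phi)-\tfrac12g_{ab}(\nabla^c\bar\phi\nabla_c\phi+|\phi|^2).
\]
The flux of $\Theta_{ab}n^b$ through $M_0\cap\{t=\tau\}$ is $\cE_\tau(\phi)$. Since $\ell-n=N\nabla^hF$ is a unit spatial vector,
\[
\Theta(n,\ell)=\tfrac12\big(|d_x\phi+\p_t\phi\,dF|_h^2+|\phi|^2\big).
\]
So the flux through $B$ is $\frac12\|\rho\phi\|^2_{H^1}$. For $\tau'<\tau\leq T$ the divergence theorem gives
\[
\Big|\cE_\tau-\cE_{\tau'}-\tfrac12\|\rho\phi\|^2_{H^1(B\cap\{\tau'<t<\tau\})}\Big|\leq c_T\int_{\tau'}^\tau\cE_t\,dt+c_T\|P\phi\|^2_{L^2(M_0\cap\{t<T\})}.
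\]
As $\cE_\tau=0$ for $\tau\leq t(p)$, Gronwall's lemma gives (1). For (2), take $\phi=E_-v$ and $T>\max_Lt$, so that $\cE_T=0$. The flux through $B$ is nonnegative, so Gronwall's lemma applied backwards bounds $\cE_\tau$ by $c\|v\|^2_{L^2}$ for all $\tau\leq T$. The same inequality then bounds the flux.\qed

\subsection{Proof of Lemma \ref{l:scale}}
Let all $v_\delta$ be supported in $\{|y^0|+|y'|<R\}$. A causal curve with endpoints in $U$ stays in $U$, and $y^0$ increases along it. Hence for small $\delta$ the function $E_-(v_\delta(\cdot/\delta))$ vanishes on $U\cap\{y^0\geq R\delta\}$, and its support meets $B$ only in $B_{R\delta}$.

Write this function as $\delta^2\Phi_\delta(y/\delta)$. On $\Omega=\{0\leq y^0\leq R+1,\ |y'|\leq2y^0+1\}$ we have
\[
\big(-\Box_{g(\delta\,\cdot)}+\delta^2V(\delta\,\cdot)\big)\Phi_\delta=v_\delta,\qquad\Phi_\delta=0\ \text{ for }y^0\geq R .
\]
The coefficients converge in $C^\infty(\Omega)$ to those of the flat wave operator, and the lateral boundary of $\Omega$ is uniformly spacelike for small $\delta$. The energy estimates of all orders therefore bound $\Phi_\delta$ in $C^\infty(\Omega)$, uniformly in $\delta$. The claim follows by differentiating $\psi_\delta(y')=\delta^2\Phi_\delta(|y'|/\delta,y'/\delta)$.\qed

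\begin{thebibliography}{DMP}
\bibitem[Ar]{Ar} S. Aretakis, \emph{The characteristic gluing problem and conservation laws for the wave equation on null hypersurfaces}, arXiv:1310.1365.
\bibitem[BW]{BW} C. B\"ar, R. Tagne Wafo, \emph{Initial value problems for wave equations on manifolds}, Math. Phys. Anal. Geom. 18 (2015); arXiv:1408.4995.
\bibitem[BEE]{BEE} J. Beem, P. Ehrlich, K. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Dekker, 1996.
\bibitem[BS]{BS} A. Bernal, M. S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. 257 (2005).
\bibitem[Ch]{Ch} P. Chmielowski, \emph{States of a scalar field on spacetimes with two isometries with timelike orbits}, Class. Quantum Grav. 11 (1994).
\bibitem[DMP]{DMP} C. Dappiaggi, V. Moretti, N. Pinamonti, \emph{Hadamard States from Light-like Hypersurfaces}, Springer, 2017; arXiv:1706.09666.
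\bibitem[DPP]{DPP} C. Dappiaggi, N. Pinamonti, M. Porrmann, \emph{Local causal structures, Hadamard states and the principle of local covariance in quantum field theory}, Comm. Math. Phys. 304 (2011); arXiv:1001.0858.
\bibitem[Fr]{Fr} F. G. Friedlander, \emph{The Wave Equation on a Curved Space-Time}, Cambridge Univ. Press, 1975.
\bibitem[FNW]{FNW} S. Fulling, F. Narcowich, R. Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Physics 136 (1981).
\bibitem[G]{G} C. G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, EMS, 2019; arXiv:1901.10175.
\bibitem[GW]{GW} C. G\'erard, M. Wrochna, \emph{Construction of Hadamard states by characteristic Cauchy problem}, Anal. PDE 9 (2016), 111--149; arXiv:1409.6691.
\bibitem[Hol]{Hol} S. Hollands, \emph{Aspects of Quantum Field Theory in Curved Spacetime}, Ph.D. thesis, University of York, 2000.
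\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I, IV}, Springer, 1983, 1985.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{A remark on the characteristic Cauchy problem}, J. Funct. Anal. 93 (1990).
\bibitem[JV]{JV} D. Janssen, R. Verch, \emph{Hadamard states on spherically symmetric characteristic surfaces, the semi-classical Einstein equations and the Hawking effect}, Class. Quantum Grav. 40 (2023); arXiv:2209.00577.
\bibitem[Mo1]{Mo1} V. Moretti, \emph{Uniqueness theorem for BMS-invariant states of scalar QFT on the null boundary of asymptotically flat spacetimes and bulk-boundary observable algebra correspondence}, Comm. Math. Phys. 268 (2006); arXiv:gr-qc/0512049.
\bibitem[Mo2]{Mo2} V. Moretti, \emph{Quantum out-states holographically induced by asymptotic flatness: invariance under spacetime symmetries, energy positivity and Hadamard property}, Comm. Math. Phys. 279 (2008); arXiv:gr-qc/0610143.
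\bibitem[Ra]{Ra} M. Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. 179 (1996).
\bibitem[SVW]{SVW} A. Strohmaier, R. Verch, M. Wollenberg, \emph{Microlocal analysis of quantum fields on curved spacetimes: analytic wavefront sets and Reeh--Schlieder theorems}, J. Math. Phys. 43 (2002); arXiv:math-ph/0202003.
\bibitem[Ve]{Ve} R. Verch, \emph{Continuity of symplectically adjoint maps and the algebraic structure of Hadamard vacuum representations for quantum fields on curved spacetime}, Rev. Math. Phys. 9 (1997); arXiv:funct-an/9609004.
\end{thebibliography}

\end{document}
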